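\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{littheorem}{Theorem}
\renewcommand{\thelittheorem}{\Alph{littheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fk}{\mathfrak}
\newcommand{\hn}{\mathsf n}
\newcommand{\hu}{\mathsf u}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HH}{\dim_{\mathrm H}}
\newcommand{\BB}{\dim_{\mathrm B}}
\title{Dimensions of fractal interpolation functions with matrix vertical scaling and of all their linear images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

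\begin{abstract}
We compute the Hausdorff and box dimensions of the graph of an affine fractal interpolation function whose vertical scalings are arbitrary invertible contractions of $\R^D$, and of every linear image of this graph. Both dimensions equal the critical exponent of a singular value series, provided that the induced action on slopes preserves no proper algebraic set. For diagonal, conformal or irreducible matrices $S_i$ with $\det(I-\sum_iS_i)\ne0$, this proviso holds for all interpolation points. We obtain the Hausdorff dimension of hidden variable interpolants and a corrected form of Massopust's formula. The results follow from a projection theorem for a class of self-affine sets, in any dimension, whose linear parts may be reducible. The proof uses no inverse theorem for entropy. It compares two nearby projections and shows that a nontrivial fibre forces a tangent measure on a nilpotent group to have a Haar factor.
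\end{abstract}

\section{Introduction}
The graph of an affine fractal interpolation function (FIF) $f:[0,1]\to\R^D$ is a union of affine copies of itself~\cite{ba}. The $i$th copy is compressed by a number $b_i$ in time and by a matrix $S_i$ in the values. Barnsley, Elton, Hardin and Massopust~\cite{behm} used such matrices to define hidden variable interpolants, which are single coordinates of $f$. Theorem~\ref{main} gives the dimension of the graph of $f$, of its range, of the graphs of its coordinates and of every other linear image. The matrices need not commute, and the group that they generate is arbitrary.

For $D=1$ the Hausdorff dimension of the graph was found by B\'ar\'any, Rams and Simon~\cite{brs}, using~\cite{bhr}. The closest earlier work is that of Ma\l{}ysz~\cite{mal}. He treats every $D$ and every linear image when each $S_i$ is a scalar, under a rank condition which is automatic if the scalars are nonzero and do not sum to one. He also disproves Massopust's box-dimension formula for diagonal $2\times2$ matrices~\cite{mass}, without proposing a replacement. Corollary~\ref{generic} extends his condition on the sum to matrices. Corollary~\ref{explicit} gives the diagonal formula under this condition.

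Here are two examples. Take three equal branches, the values $(0,0),(1,0),(0,1),(0,0)$ and $S_i=\operatorname{diag}(3/5,1/2)$. The graph has dimension $1+\log_2(9/5)\approx1.848$, while the coordinate graphs have dimensions about $1.535$ and $1.369$. Next take two equal branches, the values $(0,0),(1,0),(0,0)$ and
\[
 S_0=\tfrac12\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
 S_1=\tfrac12\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Each coordinate is a hidden variable interpolant whose graph has dimension $\log_23$.

The linear parts of an FIF always preserve the vertical hyperplane. The dimension theorems for strongly irreducible systems in $\R^3$~\cite{rap,ms} and for Zariski dense systems in $\R^d$, due to Li, Pan and Zhang~\cite{lpz}, therefore do not apply. Neither does the theorem of B\'ar\'any, K\"aenm\"aki and Kolossv\'ary on projections onto lines~\cite{bkk}. The proof in~\cite{mal} needs commuting vertical parts that preserve all subspaces. We prove a statement about self-affine sets, Theorem~\ref{affine}, which allows an invariant subspace. It contains both the FIF case and the formula for sets in~\cite{lpz}.

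The upper bound is a short covering argument. The lower bound has three steps.

First, in Section~\ref{proj} we show that a typical stationary projection either loses no information or has full dimension. We lift the measure to a flag manifold. The lifted fibre measures are Zariski dense in cosets of a unipotent group. A change in the remote past tilts the fibres slightly, and on a small cell the measure must be a product for both families of fibres. This makes it uniform across the fibres. The idea is a form of the exponential drift of Benoist and Quint~\cite{bq}. In the plane, nearby projections were compared through sumset estimates by Wu~\cite{wu} and by Li, Pan, Tong and Xu~\cite{lptx}. The passage from a conditional measure to a graded subgroup is modelled on Einsiedler and Katok~\cite{ek}, and our cells on the balls of Nagel, Stein and Wainger~\cite{nsw}.

Second, Section~\ref{fixed} passes from typical projections to a prescribed one. This is a martingale version of the local entropy averages of Hochman and Shmerkin~\cite{hs}.

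Third, Section~\ref{blocks} constructs Bernoulli measures on blocks that nearly attain the upper bound and keep the Lie algebra of the system. For irreducible systems and the identity map, such measures were constructed by Morris and Sert~\cite{ms}.

\section{Statement and special cases}
Fix $0=t_0<\dots<t_M=1$ with $M\ge2$, values $y_0,\dots,y_M\in\R^D$, and invertible matrices $S_0,\dots,S_{M-1}$ that strictly contract a common norm. Put $b_i=t_{i+1}-t_i$. The interpolant is the unique continuous $f$ with $f(0)=y_0$, $f(1)=y_M$ and
\[
 f(t_i+b_it)=S_if(t)+(1-t)(y_i-S_iy_0)+t(y_{i+1}-S_iy_M).
\]
Set $f_0(t)=f(t)-(1-t)y_0-ty_M$, $u_i=f_0(t_i)$ and $\Delta_i=u_{i+1}-u_i$. Then $f_0(t_i+b_it)=u_i+\Delta_it+S_if_0(t)$. Let $E$ be the smallest subspace that contains the $u_i$ and is invariant under the $S_i$. The graph $K$ of $f_0$ is the attractor of the maps
\begin{equation}\label{fif}
 F_i(t,z)=(t_i+b_it,\ u_i+\Delta_it+S_iz)\qquad\text{on }\R\times E.
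\end{equation}
They contract the norm $|t|+\varepsilon\|z\|$ for small $\varepsilon$. Their linear parts $A_i$ act on the slopes of nonvertical lines by
\[
 \vartheta_i(a)=(S_ia+\Delta_i)/b_i,\qquad a\in E .
\]
The \emph{slope condition} is
\begin{equation}\label{S}\tag{S}
 \text{no real algebraic set }\varnothing\ne Z\subsetneq E\text{ satisfies }\vartheta_iZ\subset Z\text{ for all }i.
\end{equation}

\begin{definition}[The exponent of a linear map]
For a word $w=i_1\cdots i_m$ write $A_w=A_{i_1}\cdots A_{i_m}$, and similarly $F_w,S_w,b_w$. For $s=j+\theta$ with $j$ an integer and $0\le\theta<1$, let $\varphi^s(B)=\|\wedge^jB\|^{1-\theta}\|\wedge^{j+1}B\|^\theta$. For a linear map $\Pi$ put
\[
 s(\Pi)=\sup\Big\{s\in[0,\operatorname{rank}\Pi]:\ \sum_w\varphi^s(\Pi A_w)=\infty\Big\},
\]
where the sum is over all finite words.
\end{definition}
For the identity this is Falconer's affinity dimension~\cite{fa}. Feng and Xie~\cite{fx} study projections for almost every choice of translations. Every linear image of the graph of $f$ is a translate of a linear image of $K$, so we state the result for $K$.

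\begin{theorem}[The graph and its linear images]\label{main}
If \eqref{S} holds, then for every linear map $\Pi$ on $\R\times E$ the box dimension of $\Pi K$ exists and
\[
 \HH\Pi K=\BB\Pi K=s(\Pi).
\]
\end{theorem}

\begin{corollary}[All interpolation points]\label{generic}
Suppose that $\R^D$ is a direct sum of irreducible invariant subspaces of the family $(S_i)$ and that $\det(I-\sum_iS_i)\ne0$. Then \eqref{S} holds for every partition and all interpolation values.
\end{corollary}
The first hypothesis holds for diagonal matrices, for similarities and for irreducible families. The tuples $(S_i)$ not covered by the corollary lie in a proper algebraic set.

\begin{corollary}[Explicit formulae]\label{explicit}
Assume \eqref{S}, and restrict the $S_i$ to $E$.
\begin{enumerate}
\item[(a)] The dimension of the graph of $f$ is the affinity dimension of the block diagonal matrices $b_i\oplus S_i$.
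\item[(b)] For a linear functional $\ell$, the graph of $\ell f$ has dimension
\[
 \inf\Big\{s>1:\ \sum_w\|\ell S_w\|\,b_w^{s-1}<\infty\Big\}.
\]
\item[(c)] Let $E=\R^2$ and $S_i=\operatorname{diag}(e_{i,1},e_{i,2})$. If $\sum_i|e_{i,1}e_{i,2}|>1$, the dimension of the graph is the root of $\sum_i|e_{i,1}e_{i,2}|b_i^{s-2}=1$. Otherwise it is the least $s\ge1$ with
\[
 \sum_i|e_{i,k}|\,b_i^{s-1}\le1\quad\text{and}\quad\sum_i|e_{i,k}|\,|e_{i,3-k}|^{s-1}\le1\qquad(k=1,2).
\]
\end{enumerate}
\end{corollary}

We deduce these statements from a general one. Let $F_i(x)=A_ix+c_i$, $i\in\mathcal I$, be finitely many invertible affine contractions of a norm on $\R^d$, with attractor $K$. Let $G$ be the real Zariski closure of the group generated by the $F_i$. Its Lie algebra $\fk g$ acts on vectors of $\R^d$ through linear parts. Let $V\subsetneq\R^d$ be a subspace invariant under the $A_i$. We assume that
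\begin{equation}\label{H}\tag{H}
 \R v+\fk gv=\R^d\qquad\text{for every }v\in\R^d\setminus V.
\end{equation}

\begin{theorem}[Self-affine sets over a separated quotient]\label{affine}
Assume \eqref{H} and the strong open set condition for the induced system on $\R^d/V$. Then $\HH\Pi K=\BB\Pi K=s(\Pi)$ for every linear map $\Pi$ on $\R^d$.
\end{theorem}
The strong open set condition asks for an open set that meets the attractor and whose images are disjoint subsets of it. Zariski dense systems satisfy \eqref{H} with $V=0$. Sections~\ref{upper}--\ref{blocks} concern this general setting.

\section{Upper bound}\label{upper}
\begin{lemma}\label{up}
For every system and every $\Pi$ one has $\overline{\dim}_{\mathrm B}\Pi K\le s(\Pi)$.
\end{lemma}
\begin{proof}
The rank is an upper bound, so let $s(\Pi)<s<\operatorname{rank}\Pi$ and $j=\lfloor s\rfloor$. Stop each sequence when the $(j+1)$st singular value of $\Pi A_w$ first drops below a small $\delta$. By invertibility it is then comparable to $\delta$. Hence $\Pi F_wK$ is covered by $O(\varphi^s(\Pi A_w)\delta^{-s})$ balls of radius $\delta$. The sum over the stopped words is $O(\delta^{-s})$.
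\end{proof}

The next estimate will remove off-diagonal blocks from such series.

\begin{lemma}\label{triangular}
Let $B_1,B_2$ be block upper triangular representations of a group, with block diagonal parts $B_1',B_2'$. Put $\Phi=\|B_1\|^{1-\theta}\|B_2\|^\theta$ and $\Phi'=\|B_1'\|^{1-\theta}\|B_2'\|^\theta$. For $g_1,\dots,g_m$ in a fixed finite set,
\[
 \Phi(g_1\cdots g_m)\le Cm^C\max\prod_{(a,b]}\Phi'(g_{a+1}\cdots g_b),
\]
where the maximum is over partitions of $\{1,\dots,m\}$ into at most $C$ intervals $(a,b]$.
\end{lemma}
\begin{proof}
Split each factor into its diagonal and strictly triangular parts, and expand. A nonzero term has boundedly many strictly triangular factors, and the norm of each is at most a constant times that of the corresponding diagonal part. This gives the bound for $\|B_1\|$ and for $\|B_2\|$. Pass to the common refinement of the two partitions by submultiplicativity.
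\end{proof}

\section{A stationary projection theorem}\label{proj}
Let $\omega=(\omega_j)_{j\in\mathbb Z}$ be independent symbols with positive probabilities $p_i$. Put
\[
 X=\lim_{m\to\infty}F_{\omega_1}\cdots F_{\omega_m}(0),\qquad h=I(\omega_1;X),
\]
where $I$ denotes mutual information. Logarithms are natural. In place of a separation condition we assume that
\begin{equation}\label{G}\tag{G}
 X\text{ is almost surely a measurable function of }X+V.
\end{equation}
Let $\pi_W$ be the orthogonal projection onto $W^\perp$. A probability measure $\eta$ on the subspaces of codimension $k\ge1$ is \emph{stationary} if $\eta=\sum_ip_i(A_i^{-1})_*\eta$. Define
\[
 h(\eta)=\int I(\omega_1;\pi_WX)\,d\eta(W),\qquad
 \chi(\eta)=-\sum_ip_i\int\log\|\wedge^k(\pi_WA_i)\|\,d\eta(W).
\]

\begin{theorem}\label{stat}
Assume \eqref{H} and \eqref{G}. Every ergodic stationary $\eta$ satisfies $h(\eta)\ge\min\{h,\chi(\eta)\}$.
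\end{theorem}

\paragraph{Plan of the proof.}
Lemma~\ref{states} provides small perturbations of $W$ that preserve its law. Lemma~\ref{fibre} attaches a unipotent group to the fibres of $\pi_W$. Commutators of this group with the perturbations define a decreasing sequence of cells. Proposition~\ref{tangent} shows that the density of the measure on these cells typically grows by a bounded factor over any fixed number of steps. Its exponential growth rate is therefore zero. If the fibres are nontrivial, this gives a projection of full dimension.

\subsection{Splittings and holonomies}
Write $\omega^-=(\omega_j)_{j\le0}$ for the past and $\omega^+=(\omega_j)_{j\ge1}$ for the future, and let $(\tau\omega)_j=\omega_{j-1}$. Regard $G$ as a subgroup of $GL_{d+1}(\R)$, points such as $X$ as vectors $(x,1)$, and directions as vectors $(v,0)$. Then $\fk g\R^{d+1}\subset\R^d$.

The cocycle $F^l=F_{\omega_{1-l}}\cdots F_{\omega_0}$ over $\tau$ has an Oseledets splitting $\R^{d+1}=\bigoplus_\beta E_\beta(\omega)$, where $E_\beta$ has exponent $-\beta$. Since $X(\tau\omega)=F_{\omega_0}X(\omega)$, we have $E_0=\R X$ and $E_{>0}=\R^d$. The \emph{past flag} $(E_{\ge\beta})_\beta$ depends only on $\omega^-$. The \emph{future flag} $\Xi=(E_{\le\beta})_\beta$ depends only on $\omega^+$. Let $\nu$ be its law on the flag manifold $\mathcal F$.

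The splitting grades each algebraic representation of $GL_{d+1}$, and the graded pieces are the Oseledets spaces of that representation. A subspace is \emph{graded} if it is the sum of its intersections with these pieces. If $\omega,\omega'$ have the same past, let $\hn(\omega,\omega')$ be the linear map that sends each $E_\beta(\omega)$ to $E_\beta(\omega')$ and induces the identity on $E_{\ge\beta}/E_{>\beta}$. If they have the same future, define $\hu(\omega,\omega')$ in the same way with $E_{\le\beta}/E_{<\beta}$. The \emph{Zariski closure} of a measure is that of its support.

\begin{littheorem}[Ledrappier~\cite{led}; see also~{\cite[Theorem B]{av}}]\label{A}
Let $B(\omega)$ be an invertible matrix depending only on $\omega^-$, with $B^{\pm1}$ bounded. Suppose that the cocycle it generates over $\tau$ has a single Lyapunov exponent. If $m_\omega$ is a measurable family of probability measures on projective space with $m_{\tau\omega}=B(\omega)m_\omega$, then $m_\omega$ is almost surely a function of $\omega^-$.
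\end{littheorem}
\begin{littheorem}[{\cite[Theorem 3.2.4]{zim}}]\label{B}
The stabilizer in $PGL_m(\R)$ of a probability measure on real projective space is a real algebraic group.
\end{littheorem}

\begin{lemma}[Holonomy invariance]\label{holo}
Let $m_\omega$ be a measurable family of probability measures on a Grassmannian of an algebraic representation, with $m_{\tau\omega}=F_{\omega_0}m_\omega$. The following hold on a set of full measure.
\begin{enumerate}
\item The measure $m_\omega$ is carried by graded subspaces. In particular $\fk g$ is graded.
\item One has $m_{\omega'}=\hn(\omega,\omega')m_\omega$ for equal pasts and $m_{\omega'}=\hu(\omega,\omega')m_\omega$ for equal futures.
\item If $\omega'$ is obtained by resampling the future, the law of $\hn(\omega,\omega')$ has Zariski closure $N=\exp\fk g_{>0}$. If the past is resampled, the law of $\hu(\omega,\omega')$ has Zariski closure $U=\exp\fk g_{<0}$, also conditionally on $\omega_0'$.
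\item The measure $m_\omega$ is invariant under $\exp\fk g_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The family defines an invertible measure-preserving extension of $\tau$, over which the tautological subbundle is invariant. Its Oseledets spaces lie in those of the representation. The constant subspace $\fk g$ is a special case.

(2) The Pl\"ucker line of a graded subspace lies in one graded piece $E_\beta$ of an exterior power. Split $m_\omega$ accordingly and identify $E_\beta$ with $E_{\ge\beta}/E_{>\beta}$. Theorem~\ref{A} applies to this quotient, in an orthonormal basis chosen as a function of the past. Since $\hn$ acts trivially on the quotient, the first assertion follows. Reverse time for the second.

(3) By Chevalley's theorem, $G$ is the stabilizer of a line in some representation. Applying (2) to this constant line gives $\hn\in G$, so $\hn\in N$. Since $\nu=\sum_ip_iF_i\nu$, the Zariski closure of $\nu$ is invariant under each $F_i$ and hence under $G$. So it contains $N\Xi$. The map $x\mapsto x\Xi$ is an algebraic isomorphism of $\exp\fk{gl}_{>0}$ onto the Zariski open set of flags opposite to the past flag. This proves the first assertion. The same proof applies to past flags. Conditioning on $\omega_0'=i$ translates their law by $F_i^{-1}$ and does not change its closure.

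(4) Fix a typical $\omega_*$, with groups $N,U$. Let $L\subset G$ be the common stabilizer of its splitting and of $m_{\omega_*}$. By Theorem~\ref{B} it is algebraic, and its Lie algebra lies in $\fk g_0$. Pass from $\omega_*$ to a typical $\omega$ by changing first the future and then the past. By (2), the splitting and the measure at $\omega$ are the images of those at $\omega_*$ under an element $g(\omega)\in NU$. By (3), its law given $\omega_0=i$ is Zariski dense in $NU$. Equivariance gives $F_ig(\omega)\in g(\tau\omega)L$. Thus each $F_i$ preserves the Zariski closure of $NUL$, which must be $G$. Comparing dimensions gives $\dim L=\dim\fk g_0$.
\end{proof}

Fix $\eta$ and take the two-sided stationary Markov chain $W_j=A_{\omega_j}^{-1}W_{j-1}$ with marginal $\eta$. A \emph{state} is a pair $\varpi=(\omega,W)$ with $W=W_0$. Let $\PP$ be its law. The map $\tau\varpi=(\tau\omega,A_{\omega_0}W)$ is ergodic, and $\zeta=(\omega^-,W)$ is independent of $\omega^+$. Put $\fk p=\fk g_{\le0}$. The group $\exp\fk p$ fixes $\Xi$, and $\fk pX=0$.

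\begin{lemma}[Perturbing a state]\label{states}
Almost surely $NW=W$. Let $Z(\varpi)$ be a measurable subspace of an algebraic representation with $Z(\tau\varpi)=F_{\omega_0}Z(\varpi)$.
\begin{enumerate}
\item On a set of full measure $Z$ is graded, and $Z(\varpi')=\hn(\omega,\omega')Z(\varpi)$ whenever $\zeta'=\zeta$.
\item Obtain $\omega'$ by resampling the symbols at positions $\le-l$. Choose $Y\in\fk g_0(\omega)$ at random, independently of $(W,\omega')$ given $\omega$. Put $\gamma=\hu(\omega,\omega')\exp Y$. Then $\varpi'=(\omega',\gamma W)$ has law $\PP$, and $Z(\varpi')=\gamma Z(\varpi)$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
Resample the future and keep $\zeta$. By Lemma~\ref{holo}(1), $W$ is graded for both splittings. Thus $W$ and $\hn W$ are graded for the second one and induce the same subspaces of the quotients $E_{\ge\beta}/E_{>\beta}$. They are therefore equal, and Lemma~\ref{holo}(3) gives $NW=W$.

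Now let $m_\omega$ be the conditional law of $W\oplus Z$ given $\omega$. Part (1) follows from Lemma~\ref{holo}(1),(2) and Fubini's theorem. In part (2), Lemma~\ref{holo}(2),(4) show that the law of $\gamma W\oplus\gamma Z(\varpi)$ given $(\omega,\omega',Y)$ is $m_{\omega'}$.
\end{proof}

\subsection{The group of a fibre}
Let $\mathcal A$ be the $\sigma$-algebra generated by $\zeta$ and $X+W$. Given $\varpi$, draw $\varpi'$ from the conditional law given $\mathcal A$, and let $\sigma_\varpi$ be the law of $\hn(\omega,\omega')$. Let $R=R(\varpi)\subset N$ be its Zariski closure. Note that $RX\subset X+W$.

\begin{lemma}\label{fibre}
Almost surely $R$ is a connected subgroup of $N$, its Lie algebra $\fk r$ is equivariant and graded, and $\operatorname{supp}\sigma_\varpi$ meets every neighbourhood of the identity $e$ in a Zariski dense subset of $R$.
\end{lemma}
\begin{proof}
The $\sigma$-algebra $\mathcal A$ is generated by $\tau^{-1}\mathcal A$ and $\omega_0$. Hence the conjugate of $\sigma_\varpi$ by $F_{\omega_0}$ is absolutely continuous with respect to $\sigma_{\tau\varpi}$. Let $Z_j(\varpi)$ be the space of polynomials of degree at most $j$ in the matrix entries that vanish on $R$. Then $Z_j(\tau\varpi)\subset F_{\omega_0}Z_j(\varpi)$. The dimensions of the two sides have the same law, so equality holds.

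For each $j$ there is $\rho$ such that, with positive probability, every polynomial of degree at most $j$ vanishing on $\operatorname{supp}\sigma_\varpi\cap\{\|\log x\|\le\rho\}$ lies in $Z_j$. Almost surely this happens at infinitely many of the states $\tau^{-l}\varpi$. Conjugation by the cocycle from $\tau^{-l}\varpi$ to $\varpi$ maps support into support and contracts $\fk g_{>0}$ exponentially. This proves the last assertion. In particular $e\in R$.

Draw $\varpi'$ as above and put $x=\hn(\omega,\omega')$. The two states have the same conditional law, so $R(\varpi')=Rx^{-1}$. Lemma~\ref{states}(1), applied to the $Z_j$, gives $R(\varpi')=xRx^{-1}$. Hence the algebraic group $\{x\in N:xR=R\}$ carries $\sigma_\varpi$ and so contains $R$. It is contained in $R$ because $e\in R$. Algebraic subgroups of $N$ are connected, and $\fk r$ is graded by Lemma~\ref{states}(1).
\end{proof}

\paragraph{Coordinates for a fixed past.}
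Fix $\zeta$ and one typical state over it, with data $X_*,\Xi_*,R_*$. Writing $\Xi=x\Xi_*$ turns $\nu$ into a measure on $N$, and $R=xR_*x^{-1}$. The coset $xR_*$ determines $X+W=xX_*+W$. Conversely, each conditional measure given $\mathcal A$ is carried by one coset. Thus conditioning on $\mathcal A$ is the same as conditioning $\nu$ on the cosets $xR_*$. We denote this conditional expectation by $\E_\zeta$.

\subsection{Cells generated by commutators}
Give $\R^{d+1}$ the inner product for which the $E_\beta(\omega)$ are orthogonal and each is isometric to the Euclidean quotient $E_{\ge\beta}/E_{>\beta}$. Let $|\cdot|=|\cdot|_\omega$ be the associated Hilbert--Schmidt norm on $\fk g$. For these norms the maps $\hn$ are isometries, and one step of the cocycle or its inverse has uniformly bounded norm. Put
\[
 |Y|_l=\max_{0\le j\le l}|\Ad(F^j)Y|_{\tau^j\omega}.
\]
Fix $c>0$ such that all nonzero degrees in $\fk g$ have modulus greater than $2c$. The \emph{generators of level $l$} are the homogeneous elements $Y$ of the following three kinds:
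\[
 Y\in\fk r,\ |Y|\le1;\qquad Y\in\fk g_0,\ |Y|\le e^{-cl};\qquad Y\in\fk g_{<0},\ |Y|_l\le1 .
\]
Let $\fk h$ be the Lie algebra generated by $\fk r$ and $\fk p$, and let $\fk c\subset\fk g_{>0}$ be its orthogonal complement in $\fk g$. Let $\fk k_l\subset\fk h$ be the convex hull of all iterated brackets of at most $k_0$ generators of level $l$. The integer $k_0\ge\dim\fk g$ is chosen below. For $0<\delta\le e^{-l^2}$, let $\|\cdot\|_l$ be the norm on $\fk g$ with unit ball $\fk k_l+\{Z\in\fk c:|Z|\le\delta\}$. The \emph{cells} are
\[
 B_l(\rho)=\exp\{Y\in\fk g_{>0}:\|Y\|_l\le\rho\},\qquad B_l=B_l(1).
\]
We write $|B|$ for Haar measure on $N$, which is Lebesgue measure in exponential coordinates. The whole construction is carried along by $\hn$. In the coordinates for a fixed past, $B_l(\rho)\Xi$ is therefore the left translate by $x$ of the cell of the reference state.

\paragraph{Dependence of constants.}
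The parameter $\delta$ is suppressed, and all estimates are uniform in it. Constants $C_0,C_1,\dots$ and $c,c',c_1$ are nonrandom. The constant $C$, and the threshold implicit in ``large $l$'', may be finite measurable functions of the state.

\begin{lemma}[Geometry of the cells]\label{cells}
There is a nonrandom $k_0$ with the following properties.
\begin{enumerate}
\item For a common $\delta$ and all $l\ge0$, one has $\|\cdot\|_l\le\|\cdot\|_{l+1}\le C_0\|\cdot\|_l$.
\item For large $l$, a bracket of $j$ vectors from the unit ball of $\|\cdot\|_l$ has norm at most $C_0^j$. If $j>k_0$, it has norm at most $(C_0e^{-c'l})^j$.
\item For large $l$, the norm $\|Y\|_l$ is comparable, with constant $C$, to $|Y|$ on $\fk r$, to $e^{cl}|Y|$ on $\fk g_0$ and to $|Y|_l$ on $\fk g_{<0}$. Its unit ball lies within $Ce^{-cl}$ of the ball of radius $C$ in $\fk r$.
\end{enumerate}
\end{lemma}
\begin{proof}
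Part (1) follows from the bound on one step of the cocycle.

Brackets of at most $\dim\fk g$ generators span $\fk h$. So for large $l$ we have $\|Y\|_l\le e^{C_1l}|Y|$ on $\fk h$, with $C_1$ independent of $k_0$, and hence $\|Y\|_l\le|Y|/\delta$ on $\fk g$. Generators in $\fk p$ satisfy $|Y|\le e^{-cl}$ for large $l$.

For (2), multilinearity reduces us to a bracket $Y\ne0$ of $j'\ge j$ homogeneous elements, each a generator or an element of $\fk c$ of size at most $\delta$. The degree of $Y$ is bounded, and factors outside $\fk p$ have degree greater than $2c$. So at least $c_1j'-C_2$ factors lie in $\fk p$, and
\[
 |Y|\le2^{j'}\min\{1,e^{-cl(c_1j'-C_2)}\}.
\]
This bound gains a factor $\delta$ if an element of $\fk c$ occurs. For $j'\le k_0$, either $Y\in\fk k_l$ or we obtain $\|Y\|_l\le2^{k_0}$. For $j'>k_0$ we obtain $\|Y\|_l\le e^{-c'lj'}$, provided that $k_0$ is large enough.

In (3), the upper bounds for $\|Y\|_l$ follow from the definition. A bracket of at most $k_0$ generators is either a bounded element of $\fk r$ or has size $O(e^{-cl})$. This gives the last assertion and the lower bounds on $\fk r$ and $\fk g_0$. Finally, every generator has $|Y|_l\le C$, and $|[Y,Z]|_l\le2|Y|_l|Z|_l$. Hence $|\cdot|_l\le C$ on $\fk k_l$.
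\end{proof}

By (2), the Baker--Campbell--Hausdorff series converges on any fixed ball of $\|\cdot\|_l$ once $l$ is large. By analyticity it represents the group law there. In particular, for large $l$,
\begin{equation}\label{approx}
 B_l(\rho)B_l(\rho)\subset B_l(\rho'),
\end{equation}
where $\rho'$ depends only on $\rho$ and tends to zero with $\rho$.

\begin{lemma}[Doubling and density]\label{density}
Fix $\rho\ge1$ and $\phi\in C(\mathcal F)$. As $l\to\infty$, the ratio $\nu(B_l(\rho)\Xi)/\nu(B_l\Xi)$ is bounded in probability, and
\[
 \frac1{\nu(B_l\Xi)}\int_{B_l(\rho)\Xi}\big|\E_\zeta\phi-\E_\zeta\phi(\Xi)\big|\,d\nu\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}
\begin{proof}
Work in the coordinates for a fixed past. A maximal packing, \eqref{approx} and comparison of Haar measures give a partition of $N$ into sets $O$ with $O^{-1}O\subset B_l$ such that the sets $OB_l(\rho)$ have multiplicity at most $C(\rho)$. For $g\ge0$ it follows that
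\[
 \int\frac1{\nu(xB_l)}\int_{xB_l(\rho)}g\,d\nu\,d\nu(x)\le\sum_O\int_{OB_l(\rho)}g\,d\nu\le C(\rho)\int g\,d\nu .
\]
Taking $g=1$ proves the first assertion. The function $\E_\zeta\phi$ is defined on $N/R_*$. The same inequality allows us to replace it by an $L^1$-close bounded continuous function on $N/R_*$. For such a function the claim follows from the first assertion, since the image of $xB_l(\rho)$ in $N/R_*$ shrinks to a point by Lemma~\ref{cells}(3).
\end{proof}

\subsection{A rigidity lemma}
In this subsection $\bar H$ is any simply connected nilpotent Lie group whose Lie algebra is graded by real numbers. Let $P$ be its subgroup of nonpositive degrees and $R$ a connected graded subgroup of positive degrees. Let $J$ be the graded subgroup generated by the conjugates $rPr^{-1}$, $r\in R$, and let $J_+$ be its subgroup of positive degrees.

Induction on the lower central series shows that multiplication $J_+\times P\to J$ is a bijection with polynomial inverse. Conjugating by $r$ identifies $J_+$ with $J/rPr^{-1}$. Let $a_r$ be the resulting action of $J$ on $J_+$. For every $r$, the subgroup $J_+$ acts by left translations.

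\begin{lemma}\label{rigid}
Let $\Sigma\subset R$ meet every neighbourhood of $e$ in a Zariski dense subset of $R$. Suppose that a Radon measure $m$ on $J_+$ satisfies $a_r(\gamma)m=a_e(\gamma)m$ for all $r\in\Sigma$ and all $\gamma$ in a Zariski dense subset of $P$. Then $m$ is a multiple of Haar measure.
\end{lemma}
\begin{proof}
The terms $J^i$ of the lower central series of $J$ are graded and normalized by $R$. The orbits of $a_r(J^i)$ are therefore the cosets of $J_+^i=J^i\cap J_+$. Thus each $a_r(\gamma)$ descends to $J_+/J_+^{i+1}$, where it commutes with the central translations by $J_+^i$. In exponential coordinates adapted to this filtration it has the form
\[
 y_i\mapsto y_i+\psi_i(y_1,\dots,y_{i-1}),
\]
with polynomials $\psi_i$ of bounded degree. Give the $y_i$ rapidly increasing weights. The maps of this form that do not raise the weighted degree constitute a unipotent algebraic group $\mathcal T$. It preserves Haar measure and contains all $a_r(\gamma)$.

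The stabilizer of $m$ in $\mathcal T$ is closed. Its identity component $\mathcal T_0$ is open in it, and is algebraic because $\mathcal T$ is unipotent. Fix $\gamma$ in the given dense set. The polynomial map $r\mapsto a_e(\gamma)^{-1}a_r(\gamma)$ takes values in $\mathcal T_0$ for $r\in\Sigma$ near $e$, hence for all $r\in R$. Zariski density extends this to all $\gamma\in P$. Since $J=J_+P$, we get
\[
 a_r(\gamma)m=a_e(\gamma)m\qquad(\gamma\in J,\ r\in R).
\]
Left translates of $m$ have the same property. By convolving with an approximate identity, we may assume that $m$ has a continuous density $g$. Then $g(a_r(\gamma)e)=g(a_e(\gamma)e)$ for all $\gamma\in J$ and $r\in R$. Thus the function $\gamma\mapsto g(a_e(\gamma)e)$ on $J$ is right invariant under every $rPr^{-1}$. These groups generate $J$, so $g$ is constant.
\end{proof}

\subsection{Tangent measures}
\begin{proposition}\label{tangent}
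There is a finite measurable function $C(\varpi)$ such that, for every fixed integer $T\ge1$, the probability of
\begin{equation}\label{flat}
 \frac{\nu(B_{l+T}\Xi)}{|B_{l+T}|}\le C\,\frac{\nu(B_l(C)\Xi)}{|B_l|}
\end{equation}
tends to one as $l\to\infty$, uniformly in $\delta\le e^{-(l+T)^2}$.
\end{proposition}
\begin{proof}
The function $C$ is determined in Step~4 and does not depend on $T$. Suppose that \eqref{flat} fails with probability at least $\varepsilon>0$ along a sequence of pairs $(l,\delta)$ with $l\to\infty$.

\emph{1. Choice of nearby states.}
For each $l$ make independent perturbations $\varpi_j=(\omega^j,\gamma_jW)$, $j\ge1$, as in Lemma~\ref{states}(2). Take
\[
 \gamma_j=\hu(\omega,\omega^j)\exp(e^{-cl}Y_j),
\]
with $Y_j$ uniform in the unit ball of $\fk g_0$. Put $\varpi_0=\varpi$ and $\gamma_0=e$. All these states have law $\PP$ and the same $\Xi$ and $F^l$. The map $\Ad\gamma_j$ carries the grading and the algebra $\fk r$ of $\varpi$ to those of $\varpi_j$. Put
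\[
 U_j=\Ad(F^l)\log\hu(\omega,\omega^j)=\log\hu(\tau^l\omega,\tau^l\omega^j).
\]
In measurably chosen orthonormal bases, the law of the sequence $(U_j,Y_j)_{j\ge1}$ does not depend on $l$. By Lemma~\ref{holo}(3) the sequence is almost surely Zariski dense.

On $\fk g_{<0}$ the norm $|Y|_l$ is comparable to the Euclidean norm of $\Ad(F^l)Y$, with a constant depending only on $\tau^l\omega$. Also $\gamma_j\to e$ in probability, and $F^l\gamma_j^{\pm1}(F^l)^{-1}$ is bounded in probability. Comparing generators, we see that the bi-Lipschitz constant of $\Ad\gamma_j$ between the norms $\|\cdot\|_l$ of $\varpi$ and of $\varpi_j$ is bounded in probability. Since $\varpi_j\to\varpi$ in probability and their laws agree, Lusin's theorem gives
\begin{equation}\label{lusin}
 \E_{\zeta_j}\phi(\Xi)\longrightarrow\E_\zeta\phi(\Xi)=\int\phi(r\Xi)\,d\sigma_\varpi(r)=:\sigma(\phi)
\end{equation}
in probability, for every $\phi\in C(\mathcal F)$.

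Apply Lemma~\ref{density} to every $\varpi_j$, every integer $\rho$ and a countable dense set of functions $\phi$. Pass to a subsequence along which all the convergences in probability hold almost surely. For each $l$ there is an event of probability at least $1-\varepsilon/2$ on which the following hold. Each of the countably many quantities that are bounded in probability obeys a bound independent of $l$. Moreover $(U_j,Y_j)_j$ lies in a fixed compact set of Zariski dense sequences; this uses inner regularity. With positive probability, this event and the failure of \eqref{flat} occur together infinitely often. Fix such an outcome and keep only these $l$. From now on $\varpi$ and $\sigma=\sigma_\varpi$ are fixed, and we pass to subsequences freely.

\emph{2. The limit group.}
By Lemma~\ref{cells}(3) we can choose linear automorphisms $\iota_l$ of $\fk g$ with $C^{-1}|Y|\le\|\iota_lY\|_l\le C|Y|$. We may require them to preserve the grading and $\fk h$, to be the identity on $\fk r$, and to be multiplication by $\delta$ on $\fk c$. By Lemma~\ref{cells}(2), the brackets $\iota_l^{-1}[\iota_lY,\iota_lZ]$ converge to a graded nilpotent bracket. The rescaled group laws converge, with derivatives and locally uniformly, to the law of the corresponding group $\bar G$. Let $\bar N,P,\bar H,\bar C$ be its subgroups with Lie algebras $\fk g_{>0},\fk p,\fk h,\fk c$. The definition of $\fk k_l$ shows that $R$ and $P$ generate $\bar H$.

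The maps $\iota_l$ themselves converge to a homomorphism $q$ of the limit algebra onto $\fk r$. It is the identity on $\fk r$ and vanishes on $\fk p$ and $\fk c$. Since $\delta e^{C_1l}\to0$, the limit bracket of $Y\in\fk g$ with $Z\in\fk c$ is the $\fk c$-component of $[qY,Z]$. With $J$ as in Lemma~\ref{rigid}, it follows that $\bar H=J\rtimes R$ and that $\bar C$ is an abelian normal subgroup commuting with $J$. Each point of $\bar N=\bar G/P$ is uniquely $yzr$ with $y\in J_+$, $z\in\bar C$ and $r\in R$. An element $\gamma\in P$ acts by
\begin{equation}\label{action}
 (y,z,r)\mapsto(a_r(\gamma)y,z,r).
\end{equation}

In the rescaled coordinates, $\gamma_j$ converges to some $\bar\gamma_j\in P$. The logarithms of its two factors are obtained from $U_j$ and $Y_j$ by linear maps independent of $j$. These maps and their inverses are bounded, by Lemma~\ref{cells}(3). Hence the $\bar\gamma_j$ are Zariski dense in $P$.

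Pull back $\nu/\nu(B_l\Xi)$ by the chart $Y\mapsto\gamma_j\exp(\iota_lY)\Xi$, $Y\in\fk g_{>0}$. For $j=0$ the doubling bounds give a vague limit $\hat m$ on $\bar N$. Multiplication $\bar N\times P\to\bar G$ is a diffeomorphism, so the transition maps between the charts converge locally uniformly to the action of $\bar\gamma_j$. The limit in the $j$th chart is therefore $\bar\gamma_j^{-1}\hat m$.

\emph{3. Product structure in every chart.}
Let $\fk s=\ker q\cap\fk g_{>0}$, the Lie algebra of $J_+\times\bar C$. Since $\iota_l\fk s$ is a graded complement of $\fk r$, the sets $\gamma_j\exp(\iota_lY)R\,\Xi$, $Y\in\fk s$, list each coset for $\zeta_j$ exactly once. Thus a function $\psi\in C_c(\fk s)$ defines a function $\psi_l$ of the coset. For $\phi,\phi'\in C(\mathcal F)$ we have
\[
 \int\psi_l\,\phi\ \E_{\zeta_j}\phi'\,d\nu=\int\psi_l\,\phi'\ \E_{\zeta_j}\phi\,d\nu .
\]
Take $\phi,\phi'$ with compact support in the set of flags opposite to the past flag of $\varpi$. For $Y\in\operatorname{supp}\psi$ we have $\gamma_j\exp(\iota_lY)\to e$ uniformly in $G$. So the coordinate $r$ is bounded on the supports of both integrands, and there $\phi$ tends to $\phi(r\Xi)$. These supports lie in a cell of $\varpi_j$ of bounded radius. By Lemma~\ref{density} and \eqref{lusin}, we may replace the conditional expectations by the constants $\sigma(\phi')$ and $\sigma(\phi)$, with error $o(\nu(B_l\Xi))$. In the limit,
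\[
 \sigma(\phi')\int\psi(y,z)\phi(r\Xi)\,d(\bar\gamma_j^{-1}\hat m)
 =\sigma(\phi)\int\psi(y,z)\phi'(r\Xi)\,d(\bar\gamma_j^{-1}\hat m).
\]
Hence $\bar\gamma_j^{-1}\hat m=m_j\times\sigma$ for a Radon measure $m_j$ on $J_+\times\bar C$.

By \eqref{action}, $(a_r(\bar\gamma_j^{-1})\times\mathrm{id})m_0=m_j$ for $\sigma$-almost every $r$. By continuity this holds on all of $\operatorname{supp}\sigma$, which contains $e$. Lemmas~\ref{fibre} and~\ref{rigid} apply to $m_0(\,\cdot\times Z)$ for each bounded Borel set $Z\subset\bar C$. We conclude that
\[
 \hat m=\mathrm{Haar}_{J_+}\times m'\times\sigma
\]
for a Radon measure $m'$ on $\bar C$.

\emph{4. Comparison of the two cells.}
Let $\fk b$ be a Hausdorff limit of $\iota_l^{-1}(\fk k_{l+T}\cap\fk g_{>0})$. By Lemma~\ref{cells}(1) it has interior in $\fk h_{>0}$ and lies in a ball of radius $C$. Also $|B_{l+T}|/|B_l|\ge C^{-1}\operatorname{vol}\fk b$ for large $l$. The rescaled cell $B_{l+T}$ eventually lies in the compact set
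\[
 \{yzr:\ yr\in\exp(2\fk b),\ z\in Z\},
\]
where $Z\subset\bar C$ is a ball of radius $C$. Let $R_1$ be the exponential of the unit ball of $\fk r$. By \eqref{approx} at level $l+T$, we have $\exp(2\fk b)R_1\subset\exp(C\fk b)$. So for each $r$, the set of $y$ with $yr\in\exp(2\fk b)$ has Haar measure at most $C\operatorname{vol}\fk b$. The compact set thus has $\hat m$-mass at most $Cm'(Z)\operatorname{vol}\fk b$.

On the other hand, an open ball of a larger radius $C$ in $\bar N$ has mass at least $C^{-1}m'(Z)\sigma(R_1)$, and $\sigma(R_1)>0$. All constants in this step depend only on $\sigma(R_1)$ and on the constants of Lemma~\ref{cells} at $\varpi$. Vague convergence gives \eqref{flat} for large $l$, with a function $C(\varpi)$ independent of $T$. This contradicts the choice of the outcome.
\end{proof}

\subsection{Proof of Theorem~\ref{stat}}
\emph{1. The two cases.}
The event $\fk rX\subset V$ is invariant. If it has full probability, then $RX\subset X+V$, so $X+V$ is $\mathcal A$-measurable. By \eqref{G}, $\pi_WX$ determines $X$ for almost every $W$, and $h(\eta)=h$.

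Otherwise there is almost surely $Y\in\fk r$ with $v=YX\in W\setminus V$. We have $\R v+\fk g_{>0}v\subset W$. Since $\fk pX=0$, we also have $\fk pv=[\fk p,Y]X\subset\fk h_{>0}X$. Thus \eqref{H} gives
\begin{equation}\label{onto}
 \fk h_{>0}X+W=\R^d .
\end{equation}
We show that $h(\eta)\ge\chi(\eta)$ in this case.

\emph{2. Subexponential density.}
For a large integer $L$ take $\delta=e^{-L^2}$, and put $\varrho_l=\nu(B_l\Xi)/|B_l|$ for $0\le l\le L$. Lemma~\ref{cells}(1) gives $\varrho_{l+T}\le e^{C_3T}\varrho_l$. Let $\varepsilon>0$. By Proposition~\ref{tangent} and Lemma~\ref{density} there is $C_\varepsilon$, independent of $T$, such that $\PP(\varrho_{l+T}>C_\varepsilon\varrho_l)\le\varepsilon$ for all $l\ge l_0(T,\varepsilon)$. Summing over multiples of $T$ gives
\[
 \limsup_{L\to\infty}\frac1L\,\E\log^+\frac{\varrho_L}{\varrho_0}\le\frac{\log C_\varepsilon}T+C_3\varepsilon .
\]
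Let $T\to\infty$ and then $\varepsilon\to0$. It follows that, for every $\varepsilon>0$,
\begin{equation}\label{subexp}
 \PP(\varrho_L\le e^{\varepsilon L}\varrho_0)\longrightarrow1 .
\end{equation}

\emph{3. The projection has full entropy.}
Work in the coordinates for a fixed past, and put $\pi(x)=\pi_W(xX_*)$ for $x\in N$. Partition $W^\perp$ into cubes of side $e^{-cL/2}$, and write $\mathcal D$ for the cube containing $\pi_WX$. Let $O$ be the union of the cubes of probability at least $e^{(2\varepsilon-kc/2)L}$. Its $e^{-cL/2}$-neighbourhood $O^+$ has volume at most $Ce^{-2\varepsilon L}$.

Let $\Omega$ consist of the points $x$ of a fixed compact subset of $N$ at which $\pi(x)\in O$ and $\varrho_L\le e^{\varepsilon L}\varrho_0$. Choose a maximal family $x_j\in\Omega$ with the sets $x_jB_L(\rho)$ disjoint. Here $\rho$ is a constant so small that the sets $x_jB_L$ cover $\Omega$, by \eqref{approx}. Lemma~\ref{cells}(3) gives $\pi(x_jB_L)\subset O^+$ for large $L$. Therefore
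\begin{align*}
 \nu(\Omega)&\le e^{\varepsilon L}\frac{|B_L|}{|B_0|}\sum_j\nu(x_jB_0)
 \le e^{\varepsilon L}\frac{|B_L|}{|B_0|}\sup_y\#\{j:x_j\in yB_0\}\\
 &\le Ce^{\varepsilon L}\sup_y\frac{|yB_0B_0\cap\pi^{-1}O^+|}{|B_0|}.
\end{align*}
The set $B_0B_0$ lies in $\exp\{Z\in\fk c:|Z|\le C\delta\}\cdot H_1$, for a compact set $H_1\subset\exp\fk h_{>0}$ independent of $L$. Also $|B_0|\ge C^{-1}\delta^{\dim\fk c}$. By \eqref{onto}, $\pi$ is a submersion on $\exp\fk h_{>0}$, and $N$ acts on the quotient by $W$ through volume-preserving affine maps. By Fubini's theorem the last supremum is at most $C\operatorname{vol}O^+$. Hence $\nu(\Omega)\to0$.

Together with \eqref{subexp}, this gives $\PP(\pi_WX\in O)\to0$ for every $\varepsilon$. Consequently
\[
 \int H(\mathcal D)\,d\eta\ge kcL/2-o(L).
\]

\emph{4. The information in one symbol.}
Let $m=\lfloor aL\rfloor$, where $a>0$ is so small that all singular values of products of length $m$ exceed $e^{-cL/2}$. Put $w=\omega_1\cdots\omega_m$. The set $\pi_WF_wK$ meets $O(e^{kcL/2}\|\wedge^k(\pi_WA_w)\|)$ cubes. Hence
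\[
 H(\mathcal D)\le I(w;\pi_WX)+kcL/2+\E\log\|\wedge^k(\pi_WA_w)\|+O(1).
\]
Given the first $j$ symbols, observing $\pi_WX$ is equivalent to observing the tail point modulo $W_j$. By the chain rule and stationarity, the first term has $\eta$-integral $mh(\eta)$. The third has integral $-m\chi(\eta)$. Comparison with Step~3 gives $h(\eta)\ge\chi(\eta)$.\qed

\section{From stationary projections to a fixed linear image}\label{fixed}
Keep the Bernoulli system of Section~\ref{proj}. Let $\Pi$ have rank $k$ and row space $\mathcal L$. Let $M_j$ be the smallest subspace of $\wedge^j(\R^d)^*$ that contains $\wedge^j\mathcal L$ and is invariant under right multiplication by the $A_i$. Let $-\chi_j$ be the top Lyapunov exponent of $A_{\omega|n}=A_{\omega_1}\cdots A_{\omega_n}$ on $M_j$, with $\chi_0=0$.

\begin{proposition}\label{image}
Assume \eqref{H} and \eqref{G}. If $s=j_0+\theta<k$ and $h\ge(1-\theta)\chi_{j_0}+\theta\chi_{j_0+1}$, then $\HH\Pi K\ge s$.
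\end{proposition}
\begin{proof}
\emph{Exponents.}
By Furstenberg and Kifer~\cite{fk}, every vector of $M_j$ outside a certain proper invariant subspace has almost sure exponent $-\chi_j$. Some decomposable vector of $\wedge^j\mathcal L$ lies outside that subspace. Hence the $j$th singular value of $\Pi A_{\omega|n}$ is $e^{-n\kappa_j+o(n)}$, where $\kappa_j=\chi_j-\chi_{j-1}$ and $0<\kappa_1\le\dots\le\kappa_k$. Moreover, there is a map $\Pi_j=L_j\Pi$ of rank $j$ with $\|\wedge^j(\Pi_jA_{\omega|n})\|=e^{-n\chi_j+o(n)}$. The least nonzero singular value of $\Pi_jA_{\omega|n}$ is then at least $e^{-n\kappa_j-o(n)}$.

The Markov chain $W_n^j=\ker(\Pi_jA_{\omega|n})$ stays in the compact invariant set $\mathcal W_j$ of subspaces whose annihilator has its Pl\"ucker vector in $M_j$. Each stationary $\eta$ on $\mathcal W_j$ has $\chi(\eta)\ge\chi_j$. Theorem~\ref{stat} and ergodic decomposition give $h(\eta)\ge h_j:=\min\{h,\chi_j\}$.

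\emph{A continuous predictor.}
Consider positive probability vectors $Q(\cdot\,|\,W,y)$ on $\mathcal I$ that depend continuously on $(W,y)\in\mathcal W_j\times\R^d$. Put
\[
 \phi_Q(W)=\E\log\frac{Q(\omega_1\,|\,W,\pi_WX)}{p_{\omega_1}}.
\]
This is continuous in $W$ and concave in $Q$. Approximating the conditional law of $\omega_1$ shows that $\sup_Q\int\phi_Q\,d\eta=h(\eta)$. Given $\varepsilon>0$, the minimax theorem supplies one $Q_j$ with $\int\phi_{Q_j}\,d\eta\ge h_j-\varepsilon$ for all stationary $\eta$ on $\mathcal W_j$.

Let $X_n$ be the point coded by $\omega_{n+1}\omega_{n+2}\cdots$, and put
\[
 Z_n^j=\log\big(Q_j(\omega_{n+1}\,|\,W_n^j,\pi_{W_n^j}X_n)/p_{\omega_{n+1}}\big).
\]
This variable is uniformly approximated by functions of $W_n^j$ and boundedly many further symbols. The strong law for bounded martingale differences gives $\sum_{n<m}(Z_n^j-\phi_{Q_j}(W_n^j))=o(m)$. The same law shows that all limits of the empirical measures of $W_n^j$ over windows $aT\le n<bT$, $T\to\infty$, are stationary. So almost surely the averages of $Z_n^j$ over such windows have lower limit at least $h_j-\varepsilon$.

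\emph{Mass of a ball.}
Put $\kappa_{k+1}=\infty$, and let $\mathcal J_j$ be the set of integers $n$ with $(1-\varepsilon)T/\kappa_{j+1}\le n<(1-\varepsilon)T/\kappa_j$. For $y$ in the range of $\Pi$, let $y_n^j\in(W_n^j)^\perp$ solve $\Pi_jF_{\omega|n}(y_n^j)=L_jy$. It depends only on $y$ and the first $n$ symbols. Hence
\[
 \mathcal M_y=\prod_{j=1}^k\prod_{n\in\mathcal J_j}\frac{Q_j(\omega_{n+1}\,|\,W_n^j,y_n^j)}{p_{\omega_{n+1}}}
\]
has expectation one. Suppose that $|\Pi X-y|\le e^{-T}$. By the bound on the least singular value, $|y_n^j-\pi_{W_n^j}X_n|\to0$ as $T\to\infty$, uniformly in $n\in\mathcal J_j$ and in such $y$. So there is an event of positive probability on which, for all $T\ge T_0$, the inequality $|\Pi X-y|\le e^{-T}$ implies $\log\mathcal M_y\ge(s_*-O(\varepsilon))T$. Here
\[
 s_*=\sum_{j=1}^kh_j\Big(\frac1{\kappa_j}-\frac1{\kappa_{j+1}}\Big)=\sum_{j=1}^k\frac{h_j-h_{j-1}}{\kappa_j}\ge j_0+\theta .
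\]
By Markov's inequality, the law of $\Pi X$ restricted to this event gives each ball of radius $e^{-T}$ mass at most $e^{-(s-O(\varepsilon))T}$. Apply the mass distribution principle and let $\varepsilon\to0$.
\end{proof}

\section{Proof for arbitrary linear images via blocks}\label{blocks}
\begin{proof}[Proof of Theorem~\ref{affine}]
By Lemma~\ref{up}, it suffices to show that $\HH\Pi K\ge s$ whenever $s=j+\theta<s(\Pi)$. For such $s$, the sums $\sum_{|w|=m}\varphi^s(\Pi A_w)$ grow exponentially along a subsequence.

\emph{1. Two irreducible representations.}
Let $G^\circ$ be the identity component of $G$ in the Zariski topology. Let $\Gamma$ be the set of words $w$ with $F_w\in G^\circ$. For each of the finitely many cosets $\alpha$ of $G^\circ$, choose words $v_\alpha$ and $\bar v_\alpha$ representing $\alpha$ and $\alpha^{-1}$. Take the empty word for the trivial coset. If $\alpha_i$ is the coset of the first $i$ letters of a word $w$ of length $m$, then
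\[
 F_w=g_1\cdots g_mF_{v_{\alpha_m}},\qquad g_i=F_{v_{\alpha_{i-1}}}F_{w_i}F_{v_{\alpha_i}}^{-1}\in G^\circ .
\]
The finitely many possible $g_i$ are the Schreier generators of the intersection of $G^\circ$ with the group generated by the $F_i$. Thus they generate a Zariski dense subgroup of $G^\circ$. Replacing $F_{v_\alpha}^{-1}$ by $F_{\bar v_\alpha}$ shows that each is a quotient of two maps indexed by $\Gamma$. In the same way, $g_{a+1}\cdots g_b$ differs by a right factor in a fixed finite set from the map of the word $v_{\alpha_a}w_{a+1}\cdots w_b\bar v_{\alpha_b}\in\Gamma$.

Let $M_j,M_{j+1}$ be the $G^\circ$-modules generated by $\wedge^j\mathcal L$ and $\wedge^{j+1}\mathcal L$, where $\mathcal L$ is the row space of $\Pi$. Apply Lemma~\ref{triangular} to composition series of these modules. We have $\varphi^s(\Pi A_w)\le C\Phi(g_1\cdots g_m)$. If the sums of $\Phi'$ over words of length $m$ in $\Gamma$ were subexponential, the original sums would be subexponential too. Hence there are irreducible composition factors $\rho_1$ of $M_j$ and $\rho_2$ of $M_{j+1}$, and a number $a_0>0$, such that for infinitely many $m$
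\begin{equation}\label{growth}
 \sum_{w\in\Gamma,\ |w|=m}\|\rho_1(w)\|^{1-\theta}\|\rho_2(w)\|^\theta\ge e^{a_0m}.
\end{equation}

\emph{2. Connecting words.}
The semigroup indexed by $\Gamma$ is Zariski dense in the irreducible variety $G^\circ$. We can therefore choose an arbitrarily long list $\mathcal V\subset\Gamma$ such that, for $i=1,2$, the matrices $\rho_i(v)$, $v\in\mathcal V$, are in general linear position in the span of $\rho_i(G^\circ)$. For a row vector $x\ne0$ and a matrix $B\ne0$, irreducibility shows that $x\rho_i(g)B$ is not identically zero. So it vanishes at fewer than $(\dim\rho_i)^2$ members of the list. By compactness, for each $x$ and $B$, all other members satisfy
\begin{equation}\label{connect}
 \|x\rho_i(v)B\|\ge c_{\mathcal V}\|x\|\,\|B\|
\end{equation}
once at most $(\dim\rho_i)^2$ members, depending on $x$ and $B$, have been removed.

Add to the list the empty word and finitely many words of $\Gamma$ whose maps generate a Zariski dense subgroup of $G^\circ$. Add also a word $v_0\in\Gamma$ that maps the attractor of the quotient system into its open set. Given $\varepsilon>0$, take the list so long that \eqref{connect} always fails for a proportion at most $\varepsilon$ of its members.

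\emph{3. The block system.}
Take $m$ as in \eqref{growth}. Choose $w$ with probability proportional to its term in that sum, and choose $v\in\mathcal V$ uniformly and independently. The maps $F_{vw}$ form a Bernoulli system whose attractor lies in $K$. They generate a Zariski dense subgroup of $G^\circ$, so \eqref{H} holds. Almost surely $v_0$ occurs infinitely often. Then every tail of the concatenated sequence codes a point of the open set in $\R^d/V$, so $X+V$ determines that sequence. This proves \eqref{G}. It also shows that $X$ and $v$ determine $w$, so $h\ge H(w)$.

The exponents $-\chi_j$ and $-\chi_{j+1}$ of the block system are at least the top exponents of $\rho_1$ and $\rho_2$. Apply \eqref{connect} with $B=\rho_i(w)$ at each step. When it fails, use the bound $c_{\mathcal V}'e^{-Cm}\|x\|\|B\|$, where $C$ does not depend on $\mathcal V$. The top exponent of $\rho_i$ is then at least $\E\log\|\rho_i(w)\|-C_{\mathcal V}-C\varepsilon m$. The choice of the law of $w$ and \eqref{growth} give
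\[
 h-(1-\theta)\chi_j-\theta\chi_{j+1}\ge a_0m-C_{\mathcal V}-C\varepsilon m .
\]
Choose first $\varepsilon<a_0/(2C)$, then $\mathcal V$, and then $m$. The right side is positive, and Proposition~\ref{image} completes the proof.
\end{proof}

\section{Interpolation functions and Massopust's formula}
\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{affine} to \eqref{fif} with $V=\{0\}\times E$. The quotient system satisfies the strong open set condition with the interval $(0,1)$. The Zariski closure of the $G$-orbit of a slope $a$ is invariant, so by \eqref{S} it equals $E$. The orbit is semialgebraic and therefore has full dimension. This is \eqref{H} at the vector $(1,a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
Let $\Theta$ be the Zariski closure of the group generated by the $\vartheta_i$. Its linear parts act completely reducibly on $E$. Its unipotent radical therefore consists of the translations by an invariant subspace $T$. The reductive group $\Theta/T$ acts affinely on $E/T$, and it has a fixed point $a$ by complete reducibility. Modulo $T$ we obtain $\Delta_i=b_ia-S_ia$. Summing over $i$ gives $(I-\sum_iS_i)a=0$ in $E/T$, so $a=0$. Thus $T$ contains every $\Delta_i$ and every $u_i$, and $T=E$. The group $\Theta$ is transitive, which gives \eqref{S}.
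\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
(a) The matrix $\wedge^jA_i$ is block triangular with diagonal part $\wedge^j(b_i\oplus S_i)$. Thus $\varphi^s(b_w\oplus S_w)\le\varphi^s(A_w)$. If the smaller series converges at $s$, Lemma~\ref{triangular} bounds $\sum_{|w|=m}\varphi^s(A_w)$ by a power of $m$. The larger series then converges at every greater exponent.

(b) We may assume that $\ell|_E\ne0$. The graph of $\ell f$ is affinely equivalent to $\Pi K$, where $\Pi(t,z)=(t,\ell z)$. Expanding the shear of $A_w$ gives
\[
 \|\wedge^2(\Pi A_w)\|=b_w\|\ell S_w\|,\qquad
 \|\ell S_w\|\le\|\Pi A_w\|\le C\sum_{w=uv}\|\ell S_u\|\,b_v .
\]
For $1<s<2$ it follows that
\[
 \|\ell S_w\|b_w^{s-1}\le\varphi^s(\Pi A_w)\le C\sum_{w=uv}\|\ell S_u\|b_u^{s-1}\,b_v\|S_v\|^{s-1}.
\]
Since $\sum_vb_v\|S_v\|^{s-1}<\infty$, the two series converge together. Finally $s(\Pi)\ge1$, because $\|\Pi A_w\|\ge b_w$.

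(c) For diagonal matrices, $\varphi^s$ is the maximum of finitely many multiplicative weights, one for each ordering of the three coordinates; compare~\cite{fm}. The series in (a) diverges exactly when one of the corresponding one-letter sums is at least one. For $s>1$, the orderings that put the time coordinate first have sum less than one. For $s\ge2$, so do those that put it second. The remaining orderings give the stated formula.
\end{proof}

\begin{remark}[Massopust's formula]
Suppose that the interpolation points are not coplanar, the diagonal entries are nonzero, and $\sum_ie_{i,k}\ne1$ for $k=1,2$. Then Corollary~\ref{explicit}(c) applies. Part~(a) of the main theorem of~\cite{mass} is therefore correct for these parameters, and it gives the Hausdorff dimension as well. Part~(c) of that theorem omits the two sums that mix the vertical coordinates. Both lattice-walk counterexamples in~\cite{mal} have $\sum_iS_i=I$, so they lie in the set excluded by Corollary~\ref{generic}.
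\end{remark}

\begin{remark}[Scope of the hypotheses]
For nonzero scalar factors, the commutators of the $\vartheta_i$ are translations by multiples of the vectors in the rank condition of~\cite{mal}. That condition therefore implies \eqref{S}. Some hypothesis of this kind is necessary, since~\cite{mal} contains a scalar example with nonzero factors whose Hausdorff dimension is smaller than its box dimension. We do not determine the dimension when \eqref{S} fails, and we do not treat singular matrices $S_i$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{av} A. Avila and M. Viana, Extremal Lyapunov exponents: an invariance principle and applications, \emph{Invent. Math.} 181 (2010).
\bibitem{bhr} B. B\'ar\'any, M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures, \emph{Invent. Math.} 216 (2019).
\bibitem{bkk} B. B\'ar\'any, A. K\"aenm\"aki and I. Kolossv\'ary, Projections of self-affine sets onto lines, arXiv:2607.14740.
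\bibitem{brs} B. B\'ar\'any, M. Rams and K. Simon, Dimension theory of some non-Markovian repellers, Part II: dynamically defined function graphs, in \emph{Topological Dynamics and Topological Data Analysis}, Springer, 2021.
\bibitem{ba} M. F. Barnsley, Fractal functions and interpolation, \emph{Constr. Approx.} 2 (1986).
\bibitem{behm} M. F. Barnsley, J. Elton, D. Hardin and P. Massopust, Hidden variable fractal interpolation functions, \emph{SIAM J. Math. Anal.} 20 (1989).
\bibitem{bq} Y. Benoist and J.-F. Quint, Mesures stationnaires et ferm\'es invariants des espaces homog\`enes, \emph{Ann. of Math.} 174 (2011).
\bibitem{ek} M. Einsiedler and A. Katok, Invariant measures on $G/\Gamma$ for split simple Lie groups, \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem{fa} K. J. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).
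\bibitem{fm} K. J. Falconer and J. Miao, Dimensions of self-affine fractals and multifractals generated by upper-triangular matrices, \emph{Fractals} 15 (2007).
\bibitem{fx} D.-J. Feng and Y.-H. Xie, Dimensions of orthogonal projections of typical self-affine sets and measures, arXiv:2502.04000.
\bibitem{fk} H. Furstenberg and Y. Kifer, Random matrix products and measures on projective spaces, \emph{Israel J. Math.} 46 (1983).
\bibitem{hs} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} 175 (2012).
\bibitem{led} F. Ledrappier, Positivity of the exponent for stationary sequences of matrices, in \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986.
\bibitem{lptx} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.
\bibitem{lpz} J. Li, W. Pan and Z. Zhang, Dimension of affine iterated function systems on $\R^d$, arXiv:2610.15485.
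\bibitem{mal} R. Ma\l{}ysz, Dimensions of graphs of vector-valued affine fractal interpolation functions and of their linear images, arXiv:2611.33516.
\bibitem{mass} P. R. Massopust, Vector-valued fractal interpolation functions and their box dimension, \emph{Aequationes Math.} 42 (1991).
\bibitem{ms} I. D. Morris and C. Sert, A variational principle relating self-affine measures to self-affine sets, preprint, 2023.
\bibitem{nsw} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I: basic properties, \emph{Acta Math.} 155 (1985).
\bibitem{rap} A. Rapaport, On self-affine measures associated to strongly irreducible and proximal systems, \emph{Adv. Math.} 449 (2024).
\bibitem{wu} M. Wu, Projection theorems with countably many exceptions and applications to the exact overlaps conjecture, preprint, 2025.
\bibitem{zim} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.
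\end{thebibliography}
\end{document}
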